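# Generalized Ranks of Poset Filtrations in Matrix Multiplication Time, and Below

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Xin compute the generalized rank of the homology of a poset-indexed filtration of size $t$ in time $O(t^{\omega+2})$. We give a deterministic $O(t^\omega)$ algorithm over any field. Over finite fields we give a randomized algorithm whose exponent is strictly smaller than $\omega$. We also show that the problem is as hard as deciding solvability of sparse linear systems, even when all complexes are graphs of bounded size. Finally, we improve a bound of Dey and Lesnick for intervals in $\mathbb N^d$, $d>3$.

## 1. Introduction

### The problem

Let $P$ be a finite connected poset. It is given by a directed acyclic graph $G$, with $m$ vertices and arcs in total, whose reachability order is $P$. A *$P$-filtration* assigns a finite simplicial complex $K_p$ to each $p\in P$, with $K_p\subseteq K_q$ for $p\le q$.

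The input consists of $G$, one complex $K_o$, and the list $K_q\setminus K_p$ for every arc $p\to q$. Simplices have integer names and come with their boundaries. Put
$$n=\max_p|K_p|,\qquad e=\sum_{p\to q}|K_q\setminus K_p|,\qquad t=m+e+n .$$
Up to a constant factor this is the parameter $t$ of [DX], where $n=O(t)$ is assumed.

Fix a field $\mathbb F$ and a degree $k$, and let $M_p=H_k(K_p;\mathbb F)$. The *generalized rank* $\operatorname{rk}M$ is the rank of the canonical map $\lim M\to\operatorname{colim}M$ [KM]. It equals the multiplicity of the constant module $\underline{\mathbb F}$, also called the full interval module, as a summand of $M$ [CL].

Throughout, $\omega\in(2,3]$ is any number such that $N\times N$ matrices over $\mathbb F$ can be multiplied in $O(N^\omega)$ operations. Time counts field operations and word operations. The notation $\tilde O$ hides powers of $\log t$.

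### Previous results

* Dey, Kim and Mémoli [DKM] reduce the problem for intervals in $\mathbb Z^2$ to zigzag persistence.
* For general $P$ and finite $\mathbb F$, Dey and Xin [DX, Theorem 6.2] obtain time $O(tn^{\omega+1}+t^\omega n^2)$, hence $O(t^{\omega+2})$. They obtain $O(t^\omega)$ in the special case of $H_d$ of $d$-complexes.
* Asashiba and Liu [AL] express the generalized rank as a difference of matrix ranks. Brüstle, Desrochers and Leblanc [BDL] reduce it to a minimal subposet. Neither paper gives running times.
* Dey and Lesnick [DL] point out that computing the limit and colimit directly can be faster than [DX]. They accelerate this by restricting to minimal initial and final subposets. For a finite interval in $\mathbb N^d$ with $\nu$ minima and maxima, and a free presentation with ranks at most $\varrho$, they compute the limit in time $O((\nu\varrho)^\omega)$ for $d=3$ and $O(\nu^4+\nu^{\omega+1}\varrho^\omega)$ for $d>3$.

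The direct method takes time $O((mn)^\omega)$. Even after the reductions of [BDL, DL], it has a block of unknowns for every minimal element of $P$. A filtration of size $t$ can have $\Theta(t)$ minimal elements, each with homology of dimension $\Theta(t)$, which gives $\Theta(t^2)$ unknowns. To my knowledge, $O(t^{\omega+2})$ is the best previous bound in terms of the input size.

### New results

**Theorem 1.** Over any field, $\rho=\operatorname{rk}M$ can be computed deterministically in time $O(t^\omega)$. In the same time one can compute morphisms $\underline{\mathbb F}^{\rho}\to M\to\underline{\mathbb F}^{\rho}$ whose composite is the identity. Each of their $2\rho$ components is encoded by $O(t)$ scalars, as in Lemma 5.

Since $t=O(mn)$, this is never worse than $O((mn)^\omega)$. Now put
$$\gamma=\frac{\omega-2}{\omega-1},\qquad \theta=\gamma+\gamma^2=(\omega-2)-\frac{(\omega-2)^3}{(\omega-1)^2}.$$

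**Theorem 2.** Over any fixed finite field, a Monte Carlo algorithm computes $\operatorname{rk}M$ in time $\tilde O(t^2n^\theta)$, with error probability at most $1/t$. In particular, the time is $\tilde O(t^{2+\theta})$, and $2+\theta<\omega$.

The resulting exponents of $t$ are:

| $\omega$ | [DX] | Theorem 1 | Theorem 2 |
|---|---|---|---|
| $3$ | $5$ | $3$ | $2.75$ |
| $2.372$ | $4.372$ | $2.372$ | $2.345$ |
| $9/4$ | $4.25$ | $2.25$ | $2.24$ |

The last row uses the recent preprints [OAI, DLSW] and holds up to an arbitrarily small additive constant. Our proofs do not depend on those preprints.

For bounded $n$, Theorem 2 gives $\tilde O(t^2)$. By the next theorem, a smaller exponent would also improve the $\tilde O(N^2)$ bound for sparse linear systems over finite fields [W, KS], which to my knowledge is the best known.

**Theorem 3.** Fix a finite field $\mathbb F$ and $c\ge1$. Suppose $\operatorname{rk}M$ can be computed in time $O(t^c)$ when $k=0$, all complexes are graphs, and $n=O(|\mathbb F|^2)$. Then solvability of a linear system over $\mathbb F$ with $N$ nonzero coefficients can be decided in time $O(N^c)$.

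Our last result concerns the input model of [DL]. It extends their bound for $d=3$ to every fixed $d$.

**Theorem 4.** Fix $d$. Let $Q\subseteq\mathbb N^d$ be a finite interval given by its $\nu$ minima and maxima. Let $M$ be a $Q$-module given by a free presentation with ranks at most $\varrho$. Then $\lim M$, the dual of $\operatorname{colim}M$, and $\operatorname{rk}M$ can be computed deterministically in time $O((\nu\varrho)^\omega)$.

### Method

We describe the limit by cycles and the dual of the colimit by cocycles. Along a spanning tree, each description needs only $O(t)$ scalar unknowns. However, every arc outside the tree imposes up to $n$ equations, so the equations must be compressed.

For Theorem 1 we compress them by a recursion over pairs of segments of an unfolding of $G$. For Theorem 2 we use a low-stretch spanning tree, which leaves only $\tilde O(t)$ equations, and we show that these can be evaluated quickly on batches of vectors.

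We freely use that ranks, kernels and row bases of $O(N)\times O(N)$ matrices can be computed in time $O(N^\omega)$ [IMH]. The same bound therefore holds for sums, intersections, images and preimages of subspaces in dimension $O(N)$.

## 2. Two linear systems with $O(t)$ unknowns

### Sections and cosections

Let $K=\bigcup_pK_p$, so $|K|\le t$. Write $K^j$ for the set of $j$-simplices of $K$. Chains and cochains are vectors in $\mathbb F^{K^j}$. For a set $S$ of simplices, $\mathbb F^S$ is the subspace of vectors supported on $S$.

A *diagram* is a weakly connected directed multigraph with a subcomplex $K_v\subseteq K$ at each vertex, such that $K_p\subseteq K_q$ for each arc $p\to q$. A *section* is a family $h_v\in H_k(K_v)$ compatible along all arcs. A *cosection* is a compatible family $f_v\in H^k(K_v)$.

The number $f_v(h_v)$ is the same at both ends of an arc, so it is independent of $v$. For the input diagram, the sections form $\lim M$ and the cosections form $(\operatorname{colim}M)^*$. Hence **$\operatorname{rk}M$ is the rank of the pairing $(f,h)\mapsto f_o(h_o)$.**

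Subdivide each arc $p\to q$ into a directed path that adds the simplices of $K_q\setminus K_p$ one at a time, in order of dimension. Sections extend uniquely by pushing forward from $p$. Cosections extend uniquely by pulling back from $q$. The pairing and $n$ are unchanged.

From now on, therefore, the diagram has $O(t)$ vertices and arcs, and each arc adds at most one simplex. In time $O(t^2)$ we tabulate which simplices belong to which $K_v$.

### The systems

Fix a spanning tree $T$ of the underlying undirected graph, rooted at $o$. Let $v^-$ denote the parent of a vertex $v\ne o$.

**System (H)** has unknowns
$$z\in\mathbb F^{K_o^k},\qquad x_v\in\mathbb F^{K_{v^-}^{k+1}\setminus K_v}\quad(v\neq o).$$
Put $X_o=0$, $X_v=X_{v^-}+x_v$ and $z_v=z+\partial X_v$. The equations are:

* **(H1)** $\partial z=0$, and $z_v(\sigma)=0$ for all $v\ne o$ and $\sigma\in K_{v^-}^k\setminus K_v$.
* **(H2)** For each arc $p\to q$ outside $T$, the chain $z_p-z_q$ is a boundary in $K_q$.

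**System (C)** has unknowns
$$\phi\in\mathbb F^{K_o^k},\qquad y_v\in\mathbb F^{K_v^{k}\setminus K_{v^-}}\quad(v\neq o).$$
Put $Y_o=0$, $Y_v=Y_{v^-}+y_v$ and $\phi_v=\phi+Y_v$. Thus $\phi_v$ is a cochain on all of $K$. The equations are:

* **(C1)** $\phi(\partial\tau)=0$ for $\tau\in K_o^{k+1}$, and $\phi_v(\partial\tau)=0$ for all $v\ne o$ and $\tau\in K_v^{k+1}\setminus K_{v^-}$.
* **(C2)** For each arc $p\to q$ outside $T$, the cochain $(\phi_p-\phi_q)|_{K_p}$ is a coboundary in $K_p$.

Each system has $O(t)$ scalar unknowns. Each of (H1) and (C1) consists of $O(t)$ scalar equations. Encoding representatives by accumulated increments is similar in spirit to the compressed zigzag representatives of [DHM].

**Lemma 5.** The map $(z,x)\mapsto([z_v])_v$ sends the solutions of (H) onto the sections. The map $(\phi,y)\mapsto([\phi_v|_{K_v}])_v$ sends the solutions of (C) onto the cosections. Consequently, $\operatorname{rk}M$ is the rank of the bilinear form $\phi(z)$ on the product of the two solution spaces.

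*Proof.* Take a solution of (H), and suppose inductively that $z_{v^-}$ is a cycle of $K_{v^-}$. Then $z_v=z_{v^-}+\partial x_v$ is a cycle of $K_{v^-}$ that is homologous to $z_{v^-}$ there. By (H1) it is also supported in $K_v$. So the classes $[z_v]$ are defined and compatible along $T$. Condition (H2) is compatibility along the remaining arcs.

Conversely, let $h$ be a section and let $z$ represent $h_o$. Suppose $z_{v^-}$ represents $h_{v^-}$.

* If the tree arc is $v^-\to v$, then $z_v=z_{v^-}$ represents $h_v$.
* If it is $v\to v^-$, choose a cycle $z'$ of $K_v$ representing $h_v$. Then $z'=z_{v^-}+\partial c$ for a chain $c$ of $K_{v^-}$. Write $c=x_v+c'$, where $c'$ is the part supported in $K_v$. Then $z_v=z'-\partial c'$ is a cycle of $K_v$ representing $h_v$.

The resulting vector satisfies (H1) and (H2).

Now take a solution of (C). The cochains $\phi_v$ and $\phi_{v^-}$ agree on $K_{v^-}$. By induction and (C1), each $\phi_v|_{K_v}$ is a cocycle, and their classes are compatible along $T$. Condition (C2) is compatibility along the remaining arcs.

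Conversely, let $f$ be a cosection and let $\phi$ represent $f_o$. Suppose $\phi_{v^-}|_{K_{v^-}}$ represents $f_{v^-}$.

* If the tree arc is $v\to v^-$, then $\phi_v=\phi_{v^-}$ restricts to a representative of $f_v$.
* If it is $v^-\to v$, choose a cocycle $\psi$ of $K_v$ representing $f_v$. On $K_{v^-}$ we have $\psi-\phi_{v^-}=\delta g$ for some cochain $g$. Extend $g$ by zero to $K_v$. Then $\psi-\delta g$ represents $f_v$ and agrees with $\phi_{v^-}$ on $K_{v^-}$. Choose $y_v$ so that $\phi_v|_{K_v}=\psi-\delta g$.

The resulting vector satisfies (C1) and (C2). ∎

### A common form for (H2) and (C2)

Define a ground set $\Sigma$, a subspace $Z\subseteq\mathbb F^\Sigma$, and subsets $A_v\subseteq\Sigma$ as follows.

| System | $\Sigma$ | $Z$ | $A_v$ |
|---|---|---|---|
| (H) | $K^{k+1}$ | the $(k+1)$-cycles of $K$ | $K_v^{k+1}$ |
| (C) | $K^k$ | the $k$-coboundaries of $K$ | $K^k\setminus K_v$ |

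When treating (C), we write $x,X$ for $y,Y$. In both systems $x_v\in\mathbb F^{A_{v^-}\setminus A_v}$, and the condition for a non-tree arc $p\to q$ is
$$X_p-X_q\in Z+\mathbb F^{A_p\cup A_q}.\tag{1}$$
For (H), this says that $\partial(X_p-X_q)\in\partial\,\mathbb F^{K_q^{k+1}}$. For (C), it says that $Y_p-Y_q$ agrees on $K_p$ with a coboundary of $K$. This is equivalent to (C2), because every coboundary of $K_p$ is the restriction of a coboundary of $K$.

For $A,S\subseteq\Sigma$, put
$$Z[A,S]=(Z+\mathbb F^A)\cap\mathbb F^S .$$
If $B,S'\subseteq S$, then
$$Z[A\cup B,S']=(Z[A,S]+\mathbb F^B)\cap\mathbb F^{S'}.\tag{2}$$
Indeed, suppose $w\in\mathbb F^{S'}$ equals $w_1+w_2$ with $w_1\in Z+\mathbb F^A$ and $w_2\in\mathbb F^B$. Then $w_1=w-w_2\in\mathbb F^S$, which gives one inclusion. The other is immediate.

Thus, given $Z[A,S]$, the left side of (2) can be computed in time $O(1+|S|^\omega)$, however large $A$ is.

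## 3. Proof of Theorem 1

### Unfolding

As in [DX], take a walk $o=v_0,v_1,\dots,v_{L-1}$ of length $O(t)$ that traverses every arc, ignoring directions. Repeat the last vertex until $L$ is a power of two.

Form a new diagram on the positions $0,\dots,L-1$, with complex $K_{v_i}$ at position $i$. Join consecutive positions by a copy of the traversed arc, or by an identity arc in the padding. Also add an identity arc $i\to j$ whenever $i<j$ and $i$ is the first visit to $v_j$. Let $\mathcal E$ be the set of these pairs $(i,j)$.

The arcs in $\mathcal E$ force all copies of a vertex to carry the same class. So the new diagram has the same sections, cosections and pairing as the old one.

Apply Section 2 with the path $0,\dots,L-1$ as the tree. For either system, (1) becomes
$$X_i-X_j\in Z+\mathbb F^{A_i}\qquad\text{for all }(i,j)\in\mathcal E.\tag{3}$$

**Lemma 6.** The space of all $x$ satisfying (3) can be computed in time $O(t^\omega)$.

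The proof uses a recursion over pairs of intervals, a pattern familiar from algebraic matching algorithms [H].

*Proof.* A *box* of side $s$ is a product $\beta=I\times J$ of two dyadic intervals of positions, both of length $s$. Its *corner* is $(i_0,j_0)=(\min I,\min J)$. If $s>1$, it has four children of side $s/2$.

Let $S_\beta$ be the set of elements of $\Sigma$ whose membership in $A_l$ changes as $l$ runs through $I$, or changes as $l$ runs through $J$. Then $|S_\beta|\le2s$. Put $A_\beta=A_{i_0}\setminus S_\beta$, so that
$$A_\beta\subseteq A_i\subseteq A_\beta\cup S_\beta\qquad(i\in I).\tag{4}$$

Let $x_\beta$ be the list of the unknowns $x_l$ with $l\in(I\setminus\{i_0\})\cup(J\setminus\{j_0\})$. It contains at most $2s$ scalars. For $(i,j)\in\beta$, the vector
$$d_\beta(i,j)=(X_i-X_{i_0})-(X_j-X_{j_0})$$
lies in $\mathbb F^{S_\beta}$ and is a linear function of $x_\beta$. Define
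$$R_\beta=\bigl\{(u,x_\beta):\ u\in\mathbb F^{S_\beta},\ \ u+d_\beta(i,j)\in Z+\mathbb F^{A_i}\ \text{ for all }(i,j)\in\mathcal E\cap\beta\bigr\}.$$
This is a subspace of a space of dimension at most $4s$. The root box has corner $(0,0)$, so (3) holds exactly when $(0,x)\in R_{\rm root}$.

*Claim.* Let $s>1$. Then $(u,x_\beta)\in R_\beta$ if and only if the following holds for every child $\beta'$ that meets $\mathcal E$. If $(i',j')$ is the corner of $\beta'$, there is $u'\in\mathbb F^{S_{\beta'}}$ with
$$u+d_\beta(i',j')-u'\in Z[A_{\beta'},S_\beta]\tag{5}$$
and $(u',x_{\beta'})\in R_{\beta'}$.

To prove the claim, note that $S_{\beta'}\subseteq S_\beta$ and that $x_{\beta'}$ is a sublist of $x_\beta$. Moreover,
$$d_\beta(i,j)=d_\beta(i',j')+d_{\beta'}(i,j)\qquad\text{for }(i,j)\in\beta'.$$
If $u'$ satisfies (5), then (4) for $\beta'$ gives
$$u+d_\beta(i,j)\equiv u'+d_{\beta'}(i,j)\pmod{Z+\mathbb F^{A_i}}\qquad\text{for all }(i,j)\in\beta'.\tag{6}$$
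This proves the "if" direction.

For the converse, let $(u,x_\beta)\in R_\beta$ and pick one pair $(i,j)\in\mathcal E\cap\beta'$. By (4),
$$u+d_\beta(i',j')\in-d_{\beta'}(i,j)+Z+\mathbb F^{A_i}\subseteq\mathbb F^{S_{\beta'}}+Z+\mathbb F^{A_{\beta'}}.$$
So some $u'\in\mathbb F^{S_{\beta'}}$ satisfies (5). By (6), $(u',x_{\beta'})\in R_{\beta'}$. This proves the claim.

We now compute $R_\beta$ recursively, given $Z[A_\beta,S_\beta]$. If $s=1$, the ambient space is zero and there is nothing to do. Otherwise, each child satisfies $A_{\beta'}=A_\beta\cup B$ with $B=(A_{i'}\cap S_\beta)\setminus S_{\beta'}$. So (2) gives both $Z[A_{\beta'},S_\beta]$ and $Z[A_{\beta'},S_{\beta'}]$ in time $O(s^\omega)$. We pass the latter to the recursive call for $\beta'$.

By the claim, $R_\beta$ is a coordinate projection of the solution space of $O(s)$ equations in $O(s)$ unknowns. The running time therefore satisfies
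$$f(s)\le4f(s/2)+O(s^\omega).$$
Since $\omega>2$, this gives $f(L)=O(t^\omega)$. The initial space $Z[A_{\rm root},S_{\rm root}]$ is computed directly in time $O(t^\omega)$. ∎

The matrices of (H1) and (C1) have size $O(t)\times O(t)$ and can be written down in time $O(t^2)$. Together with Lemma 6, this gives bases of both solution spaces in time $O(t^\omega)$.

Compute the matrix of the form $\phi(z)$ in these bases, and its rank $\rho$. By Lemma 5, $\rho=\operatorname{rk}M$. Select a nonsingular $\rho\times\rho$ submatrix and invert it. This yields sections $h^1,\dots,h^\rho$ and cosections $f^1,\dots,f^\rho$ with $f^i(h^j)=\delta_{ij}$. They are the components of the required morphisms. ∎

## 4. Black-box linear algebra

In Sections 4 and 5 the field is finite. Extending it does not change $\operatorname{rk}M$. We pass to an extension of degree $O(\log t)$ whose size is a sufficiently large power of $t$. This costs a polylogarithmic factor in time.

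The algorithm has $\tilde O(t)$ randomized steps, each failing with probability $\tilde O(t^2)/|\mathbb F|$. The total error probability is thus at most $1/t$. We write "w.h.p." for these steps.

We use three known facts.

**(F1)** [KS, Theorem 2]. Let $W$ be a square matrix of rank $\rho$. Let $U$ and $V$ be independent random Toeplitz matrices, unit upper triangular and unit lower triangular respectively. With probability at least $1-\rho(\rho+1)/|\mathbb F|$, the leading principal minors of $UWV$ of orders $1,\dots,\rho$ are all nonzero.

**(F2)** [EGGSV, Theorem 2.1 and Corollary 2.2]. Let $C$ be a matrix of order $gb$ whose leading principal minors of orders $b,2b,\dots,gb$ are nonzero. Let $\mathbf u$ be the vertical stack of $g$ copies of $I_b$. Put $\Delta=\operatorname{diag}(\delta_1I_b,\dots,\delta_gI_b)$ with indeterminates $\delta_i$, and put $\Gamma=\Delta C\Delta$. Then
$$\mathcal R=[\mathbf u,\Gamma\mathbf u,\dots,\Gamma^{g-1}\mathbf u],\qquad\mathcal L=[\mathbf u,\Gamma^{\mathsf T}\mathbf u,\dots,(\Gamma^{\mathsf T})^{g-1}\mathbf u]^{\mathsf T}$$
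have nonzero determinants.

**(F3)** [EGGSV, Section 4 and Appendix], based on [LCC]. Let $\mathcal H$ be an invertible block Hankel matrix with $g\times g$ blocks of order $b$. In time $\tilde O(gb^\omega)$ one can write $\mathcal H^{-1}=T_1T_2-T_3T_4$, where each $T_i$ is block Hankel or block Toeplitz of the same format.

Multiplying such a matrix, or its transpose, by $b$ vectors amounts to a product of $b\times b$ polynomial matrices of degree $O(g)$. It takes time $\tilde O(gb^\omega)$.

We say that a matrix $W$ has **cost $\mu$ at width $b$** if we hold procedures that multiply $W$ and $W^{\mathsf T}$ by any $b$ vectors in time $\tilde O(b\mu)$. It then has cost $\mu$ at every larger width. Costs add under sums, products and the formation of block matrices. A Toeplitz matrix of order $N$ has cost $N$ at width 1.

The next lemma repackages the method of [EGGSV] in the form we need.

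**Lemma 7.** Let $W$ be a matrix of order $N=\tilde O(t)$, with cost $\mu\ge N$ at width $b\le N$. In time $\tilde O(N\mu+Nb^{\omega-1})$ we can, w.h.p., compute $\operatorname{rank}W$ and construct a matrix $\Pi$ such that $\ker\Pi=\operatorname{im}W$ and $\Pi$ has cost
$$N\mu/b+Nb^{\omega-2}$$
at width $b$.

*Proof.* Let $\rho=\operatorname{rank}W$ and $g=\lceil N/b\rceil$. Take $W'=UWV$ as in (F1). Let $C_j$ be the leading $j\times j$ block of $W'$, padded by an identity block to order $gb$. If $j\le\rho$, all leading principal minors of $C_j$ are nonzero. If $j>\rho$, then $C_j$ is singular.

Given $j$, use the notation of (F2) with $C=C_j$ and random values $\delta_i\in\mathbb F$. The matrix $\mathcal H=\mathcal L\Gamma\mathcal R$ is block Hankel. Its blocks $\mathbf u^{\mathsf T}\Gamma^i\mathbf u$, for $1\le i<2g$, can be computed in time $\tilde O(gb\mu)=\tilde O(N\mu)$.

If $j>\rho$, then $\mathcal H$ is singular. If $j\le\rho$, then by (F2) $\det\mathcal H$ is a nonzero polynomial of degree $O(N^2)$ in the $\delta_i$. By the Schwartz–Zippel lemma, $\mathcal H$ is then invertible w.h.p., and
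$$C_j^{-1}=\Delta\,\mathcal R\,\mathcal H^{-1}\mathcal L\,\Delta.\tag{7}$$

To distinguish the two cases, run (F3) for its allotted time. Accept if it returns a matrix $\mathcal H'$ with $\mathcal H\mathcal H'y=y$ for a fresh random vector $y$. A singular $\mathcal H$ is accepted with probability at most $1/|\mathbb F|$. Binary search on $j$ thus finds $\rho$, together with the factorization (7) for $j=\rho$, in the stated time.

The matrices $\mathcal L$ and $\mathcal R$ have cost $g\mu$ at width $b$, by iteration and Horner's rule. The matrix $\mathcal H^{-1}$ has cost $gb^{\omega-1}$. Hence $C_\rho^{-1}$ has the cost claimed for $\Pi$.

Write the first $\rho$ columns of $W'$ as $\binom{W_1}{W_2}$, with $W_1$ of order $\rho$. These columns span $\operatorname{im}W'=U(\operatorname{im}W)$. So we may take
$$\Pi=\begin{pmatrix}-W_2W_1^{-1}&I\end{pmatrix}U.\qquad∎$$

## 5. Proof of Theorem 2

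Put $r=\lceil n^{1-\gamma^2}\rceil$. Since $1-\gamma=1/(\omega-1)$, we have
$$n^{1-\gamma}\le r\le n,\qquad r^{\omega-1}=\Theta(n^{1+\gamma}),\qquad r^{\omega-2}=\Theta(n^\theta),\qquad n^{1+\gamma}/r=\Theta(n^\theta).\tag{8}$$

### Step 1: a tree that leaves few equations

We return to the subdivided diagram of Section 2, without unfolding. We use the following theorem [EEST]: in a connected unweighted graph with $O(t)$ edges, one can find in time $\tilde O(t)$ a spanning tree $T$ such that the distances in $T$ between the endpoints of all edges sum to $\tilde O(t)$. Set up (H) and (C) with such a tree.

Consider either system. For a non-tree arc $a=(p\to q)$, let $\ell_a$ be the length of the tree path from $p$ to $q$. Thus
$$\textstyle\sum_a\ell_a=\tilde O(t).\tag{9}$$
Let $S_a$ be the set of elements of $\Sigma$ whose membership in $A_v$ changes along this path. Then $|S_a|\le\ell_a$.

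The vector $X_p-X_q$ is a signed sum of the unknowns on the path. So it lies in $\mathbb F^{S_a}$, and the matrix of $x\mapsto X_p-X_q$ has at most $\ell_a$ nonzero entries.

The sets $A_p$ and $A_q$ are nested. Choose $v(a)\in\{p,q\}$ with $A_{v(a)}=A_p\cup A_q$. Then (1) reads
$$\Phi_a(X_p-X_q)=0,$$
where $\Phi_a$ is any $|S_a|\times|S_a|$ matrix with kernel $Z[A_{v(a)},S_a]$. By (9), these are $\tilde O(t)$ scalar equations in total.

We will construct each $\Phi_a$ with cost $\ell_an^\theta$ at width $r$. Call $a$ *short* if $\ell_a\le r$, and *long* otherwise.

### Step 2: long arcs

**Lemma 8.** Let $S\subseteq\Sigma$, and let $A$ be obtained from some $A_v$ by removing at most $2n$ elements. In time $\tilde O(n^2+t)$ we can construct, w.h.p., an $|S|\times|S|$ matrix with kernel $Z[A,S]$ and cost $n^{1+\gamma}+|S|$ at width $r$.

*Proof.* Let $w\in\mathbb F^S$.

* In (H), we have $|A|\le n$. Here $w\in Z[A,S]$ if and only if $\partial w\in\partial\,\mathbb F^A$.
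* In (C), we have $|\Sigma\setminus A|\le3n$. Here $w\in Z[A,S]$ if and only if $w|_{\Sigma\setminus A}$ lies in the image of the coboundary matrix restricted to the rows $\Sigma\setminus A$.

Every simplex of $K$ has at most $n$ nonempty faces, hence at most $\log_2(n+1)$ facets. In both cases, then, the condition has the form $\Lambda w\in\operatorname{im}D$, where $D$ has $\tilde O(n)$ nonzero entries and $\Lambda$ has $\tilde O(|S|)$. Both matrices can be listed in time $\tilde O(t)$. Discard the rows that vanish in both.

Pad the nonzero rows and columns of $D$ with zeros to a square matrix of order $N$, where $n\le N=\tilde O(n)$. Apply Lemma 7 with $\mu=\tilde O(n)$ and $b=\lceil n^{1-\gamma}\rceil\le r$. Since $b^{\omega-1}=O(n)$, this takes time $\tilde O(n^2)$. The resulting $\Pi$ has cost $n^2/b+nb^{\omega-2}=O(n^{1+\gamma})$.

Restrict $\Pi$ to the unpadded coordinates, and extend it by the identity on the rows where $D$ vanishes. Then $\Pi\Lambda$ has kernel $Z[A,S]$, has the required cost, and has $\tilde O(n+|S|)$ rows.

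It remains to reduce the number of rows. Let $\rho\le|S|$ be the rank of $\Pi\Lambda$. Apply (F1) to $\Pi\Lambda$, padded with zeros to a square matrix. W.h.p. the first $\rho$ rows of $U\Pi\Lambda$ are independent. Keeping the first $|S|$ rows therefore preserves the kernel. ∎

For a long arc, Lemma 8 and (8) give $\Phi_a$ with cost $n^{1+\gamma}+\ell_a=O(\ell_an^\theta)$. By (9) there are $\tilde O(t/r)$ long arcs. Since $n^2/r\le n^{1+\gamma}$, constructing all their matrices takes time $\tilde O(t^2+tn^{1+\gamma})$.

### Step 3: short arcs

There may be too many short arcs to apply Lemma 8 to each one. We handle them together by recursive contraction and deletion, in the style of Eppstein's offline algorithm [E].

**Lemma 9.** Explicit matrices $\Phi_a$ for all short arcs can be computed, w.h.p., in time $\tilde O(t^2+tn^{1+\gamma})$.

*Proof.* Follow a closed walk around $T$ and make a list of *items*. Each item has a vertex, a positive integer weight, and a subset of $\Sigma$ whose size is at most the weight.

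* A step from $u$ to $v$ gives an item with vertex $v$, weight 1, and set $A_u\triangle A_v$.
* After the first step that ends at $v$, each short arc $a$ with $v(a)=v$ gives an item with vertex $v$, weight $\ell_a$, and set $S_a$.

By (9), the total weight is $\tilde O(t)$.

For a run $J$ of consecutive items, let $S_J$ be the union of their sets. Put $A_J=A_v\setminus S_J$, where $v$ is the vertex of any item of $J$. The choice of item does not matter, because every change in $A_v$ between consecutive items of $J$ lies in $S_J$.

Suppose $J$ has weight $w$ and $Z[A_J,S_J]$ is known. By (2), in time $O(w^\omega)$ we can compute either of the following:

* $Z[A_{v(a)},S_a]$ for any one arc $a$ in $J$, and hence $\Phi_a$;
* $Z[A_{J'},S_{J'}]$ for any one subrun $J'$ of $J$.

Choose an item whose removal leaves two runs of weight at most $w/2$ each. If it is an arc $a$, compute $\Phi_a$. Then recurse on the two runs. The recurrence $f(w)\le2f(w/2)+O(w^\omega)$ shows that all arcs of $J$ are handled in time $O(w^\omega)$.

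Every item has weight at most $r$. So the list can be cut greedily into $\tilde O(t/r)$ runs of weight at most $2r\le2n$. For each such run, apply Lemma 8 to $(A_J,S_J)$. Multiply the resulting matrix by the identity to make it explicit, compute its kernel, and start the recursion. By (8), the time per run is
$$\tilde O(n^2+t+rn^{1+\gamma}+r^\omega)=\tilde O(t+rn^{1+\gamma}).$$
Summing over the runs proves the lemma. ∎

For a short arc, the explicit matrix $\Phi_a$ or its transpose can be multiplied by $r$ vectors in time $O(\lceil r/\ell_a\rceil\ell_a^\omega)$. Its cost at width $r$ is therefore $\ell_a^{\omega-1}\le\ell_ar^{\omega-2}=O(\ell_an^\theta)$, as required.

### Step 4: the tree equations

To evaluate (H1), first compute $\partial z$. Then traverse $T$ depth first, keeping the current $z_v$ in an array. On entering $v$, add $\partial x_v$ and read the required coefficient, if there is one. On returning from $v$ to its parent, subtract $\partial x_v$. To evaluate (C1), maintain $\phi_v$ in the same way and read $\phi_v(\partial\tau)$ where required.

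Each procedure is a fixed sequence of $\tilde O(t)$ operations of the form "add $\pm$ one register to another". Reversing the sequence and exchanging the two registers in each operation computes the transpose. So the matrices of (H1) and (C1) have cost $t$ at width 1.

### Step 5: three ranks

We now have matrices $E_H$ and $E_C$ whose kernels are the solution spaces of (H) and (C). They have $\tilde O(t)$ rows and $O(t)$ columns. By (9), they have cost $tn^\theta$ at width $r$.

Write the form $\phi(z)$ as $\eta^{\mathsf T}\Omega\xi$, where $\xi=(z,x)$ and $\eta=(\phi,y)$. The matrix $\Omega$ has at most $n$ nonzero entries. A standard block rank identity gives
$$\operatorname{rk}M=\operatorname{rank}\begin{pmatrix}\Omega&E_C^{\mathsf T}\\E_H&0\end{pmatrix}-\operatorname{rank}E_H-\operatorname{rank}E_C.\tag{10}$$

To verify it, project the image of the block matrix onto its lower block of coordinates. This projection has image $\operatorname{im}E_H$ and kernel $\Omega(\ker E_H)+\operatorname{im}E_C^{\mathsf T}$. Now $\operatorname{im}E_C^{\mathsf T}$ is the annihilator of $\ker E_C$. So the dimension of this kernel is $\operatorname{rank}E_C$ plus the rank of the form on $\ker E_C\times\ker E_H$. Lemma 5 then gives (10).

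Pad the three matrices in (10) with zeros to a common order $N$ with $t\le N=\tilde O(t)$. Apply Lemma 7 with $b=r$ and $\mu=Nn^\theta$. This takes time $\tilde O(t^2n^\theta+tr^{\omega-1})$.

Since $\gamma\le\theta$ and $n\le t$, we have $tn^{1+\gamma}\le t^2n^\theta$. By (8), this step and all the preprocessing therefore take time $\tilde O(t^2n^\theta)$. ∎

## 6. Proof of Theorem 3

Edelsbrunner and Parsa [EP] encode a sparse matrix in one large complex. Here the complexes have bounded size and the matrix is encoded in the poset. The construction realizes the standard affine relaxation of a constraint system.

Discard equations of the form $0=0$, and answer "unsolvable" if an equation $0=\lambda$ with $\lambda\neq0$ occurs. By introducing variables for partial sums, arrange that each equation involves one, two or three variables. By replacing each variable with copies linked by a chain of equalities, arrange also that each variable occurs in at most three equations. The size remains $O(N)$. Since $c\ge1$, we may treat connected components separately, so assume that the variable–equation incidence graph is connected.

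For an equation $j$, let $R_j$ be the set of assignments to its variables that satisfy it. Then $|R_j|\le|\mathbb F|^2$.

The poset has one element for each equation and each variable, with an arc $j\to i$ when variable $i$ occurs in equation $j$. It has one further element $*$, with an arc $i_0\to *$ from one fixed variable $i_0$. The graphs are:

* $K_j$ has vertex set $\{j\}\times R_j$ and no edges.
* $K_i$ has the vertices $\{i\}\times\mathbb F$ and the vertices of all $K_j$ with $j\to i$. It has an edge from $(j,\tau)$ to $(i,\tau_i)$ for each such $j$ and each $\tau\in R_j$.
* $K_*$ is $K_{i_0}$ together with a new vertex joined to all vertices of $K_{i_0}$.

This filtration has $n=O(|\mathbb F|^2)$ and $t=O(N)$, and it can be built in linear time. The space $H_0(K_j)$ has a basis indexed by $R_j$, and $H_0(K_i)$ has a basis indexed by $\mathbb F$. The map between them is $[\tau]\mapsto[\tau_i]$.

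The constant function 1 is a cosection. It pairs with a section to give the sum of its coefficients, which is the same at every element of the poset. Since $K_*$ is connected, $\operatorname{rk}M\ne0$ if and only if some section has coefficient sum 1.

A solution of the linear system gives such a section: take the corresponding basis vector at every element.

Conversely, take such a section, with values $\sum_\tau\lambda_j(\tau)[\tau]$ at $j$ and $\sum_\alpha\mu_i(\alpha)[\alpha]$ at $i$. Assign variable $i$ the value $\sum_\alpha\mu_i(\alpha)\,\alpha$. By compatibility, the values assigned to the variables of equation $j$ form the vector $\sum_\tau\lambda_j(\tau)\,\tau$. This is an affine combination of solutions of equation $j$, so it is a solution of that equation.

Thus the system is solvable if and only if $\operatorname{rk}M\neq0$. ∎

## 7. Proof of Theorem 4

A section is determined by its values $h_a\in M_a$ at the minima $a$ of $Q$. Such values extend to a section exactly when any two of them have the same image at every common upper bound in $Q$; see [DL, Section 2].

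If $a$ and $a'$ have a common upper bound in $Q$, then their join $a\vee a'$ lies in $Q$ by convexity. Agreement at the join implies agreement at all common upper bounds. So there is at most one block of equations for each pair of minima. Each block has at most $\varrho$ rows and involves only $h_a$ and $h_{a'}$.

The join lies in $Q$ exactly when it lies below some maximum of $Q$. A range tree on the maxima [B] answers all these queries in time $O(\nu^2\log^d\nu)=O(\nu^\omega)$. Fix a basis of each $M_a$. Each block of equations can then be computed from the presentation in time $O(\varrho^\omega)$, for a total of $O(\nu^2\varrho^\omega)$.

Number the minima, pad their number to a power of two, and use the boxes of Section 3. The equations for the pairs in a box of side $s$ involve at most $2s\varrho$ scalar unknowns. Their span therefore has a basis of at most $2s\varrho$ rows. Such a basis can be computed from the bases for the four children in time $O((s\varrho)^\omega)$. Summing over powers of two $s=O(\nu)$, the total time is
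$$\sum_sO\bigl((\nu/s)^2(s\varrho)^\omega\bigr)=O\bigl((\nu\varrho)^\omega\bigr).$$
The kernel of the equations at the root box is $\lim M$.

The same procedure with maxima, meets and transposed maps computes $(\operatorname{colim}M)^*$. Finally, choose a minimum $a$ and a maximum $a^+\ge a$. The pairing of a cosection $f$ with a section $h$ is $f_{a^+}(M_{a\le a^+}h_a)$. Its matrix and its rank, which is $\operatorname{rk}M$, can be computed within the same time bound. ∎
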